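\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[height=9in,width=6in]{geometry}
\usepackage{hyperref}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sZ}{\mathcal{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ksep}{k^{\mathrm{sep}}}
\newcommand{\Ebar}{\overline{E}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
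\DeclareMathOperator{\GSp}{GSp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Burkhardt Quartics and Twists of an Abelian Fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the rational points on the twists of the Burkhardt quartic that parametrize abelian surfaces. Each such twist is stably birational to the quotient of an abelian fourfold by $\mu_6$, and all genus $2$ curves with a given $3$-level structure come from the Mordell--Weil groups of the sextic twists of this fourfold.

We use the group law to go beyond curves with a rational Weierstrass point. We prove that these Burkhardt quartics have the Hilbert property, although they are in general not rational. Over a number field, we realize any $3$-level structure by a curve with prescribed behaviour at the archimedean places and prescribed good reduction at finitely many large primes. Over $\QQ$, we show that every $3$-level structure belongs to a Jacobian whose Tate--Shafarevich group, if finite, has non-square order.
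\end{abstract}
\maketitle

\section{Introduction and results}

The Burkhardt quartic threefold
\[y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0\]
and its twists govern which mod $3$ Galois representations come from abelian surfaces. Let $k$ be a field of characteristic other than $2,3,5$. By a \emph{$3$-level structure} over $k$ we mean a Galois module $\Sigma\simeq\FF_3^4$ with a perfect alternating equivariant pairing into $\mu_3$, that is, a representation into $\GSp_4(\FF_3)$ with cyclotomic multiplier. It determines a twist $B$ of the quartic. Bruin and Filatov \cite{BF} show that the twists arising in this way are those for which a Brauer class $\Ob(B)$ is trivial. An open part $B^\circ\subset B$ is the moduli space of genus $2$ curves $C$ with a symplectic isomorphism $\Sigma\to\Jac(C)[3]$. We write $C_\alpha$ for the curve belonging to $\alpha\in B^\circ$.

The split form of $B$ is rational \cite{BN}, but for a surjective representation over $\QQ$ the twist $B$ is not \cite{CC}. The standard source of rational points is Maschke's map $\pi\colon\PP^3\dashrightarrow B$ of degree $6$. It is used in \cite{BCGP21,BCGP25} for modularity theorems, made explicit in \cite{CCR}, and gives Zariski density of $B(k)$ in \cite{BF}. However, it only produces curves with a rational Weierstrass point, and these form a thin subset of $B(k)$.

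Our first result describes all of $B^\circ(k)$. We write $E$ for the elliptic curve $y^2=x^3+1$. If $\mu_6$ acts on a variety $A$ and $d\in k^\times$, then $A_d$ is the corresponding sextic twist. The proof is in Section~\ref{S:proof_structure}.

\begin{restatable}{theorem}{thmstructure}\label{T:structure}
Let $B$ be the Burkhardt quartic of a $3$-level structure over a field $k$ of characteristic other than $2,3,5$. There is an abelian fourfold $A$ over $k$ with an action of $\mu_6$, isomorphic to $E^4$ over $\ksep$, and an open part $A^\circ\subset A$, the complement of $40$ abelian threefolds, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{st:1} The quotient $A^\circ/\mu_6$ is isomorphic to an open part of a Zariski locally trivial $\PP^1$-bundle over $B^\circ$. In particular, $B\times\PP^1$ is birational over $k$ to $A/\mu_6$.
\item\label{st:2} The fibre of the resulting map $p\colon A_d^\circ\to B^\circ$ over $\alpha\in B^\circ(k)$ is the affine curve $f(u,v)=d$, where $y^2=f(u,v)$ is a suitable model of $C_\alpha$. We have
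\[B^\circ(k)=\bigcup_{d\in k^\times/k^{\times6}}p\bigl(A_d^\circ(k)\bigr).\]
\end{enumerate}
\end{restatable}

Multiplication by $2$ on $A$ does not respect the fibres of $p$. It therefore turns a curve, together with a point on its $\PP^1$, into a new curve with the same $3$-level structure. We show that this operation destroys Weierstrass points, which gives the following theorem. See Section~\ref{S:proof_hilbert}.

\begin{restatable}{theorem}{thmhilbert}\label{T:hilbert}
Let $B$ be the Burkhardt quartic of a $3$-level structure $\Sigma$ over a field $k$ of characteristic other than $2,3,5$.
\begin{enumerate}[label=(\alph*)]
\item\label{h:1} There is a $k$-rational variety $Z$ and a smooth surjective morphism $Z\to B^\circ$ all of whose fibres are geometrically irreducible.
\item\label{h:2} If $k$ is Hilbertian, then $B(k)$ is not thin. In particular, there is a Zariski-dense set of genus $2$ curves $C$ over $k$ with $\Jac(C)[3]\simeq\Sigma$ and with surjective mod $2$ representation.
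\end{enumerate}
\end{restatable}

Over a number field, part~\ref{h:2} confirms for these threefolds the expectation that unirational varieties have the Hilbert property; see \cite[\S3.5]{Ser} and \cite{CZ}. We can also impose local conditions, without extending the base field. This is proved in Section~\ref{S:proof_approx}.

\begin{restatable}{theorem}{thmapprox}\label{T:approx}
Let $B$ be the Burkhardt quartic of a $3$-level structure over a number field $k$. Let $S$ be a finite set of places and let $\alpha_v\in B^\circ(k_v)$ for $v\in S$. Suppose that for each $v\in S$ one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{ap:1} The curve $C_{\alpha_v}$ has a $k_v$-rational Weierstrass point.
\item\label{ap:2} The place $v$ is archimedean.
\item\label{ap:3} We have $v\nmid30$, the residue field $\FF_v$ has more than $4\cdot10^7$ elements, and $C_{\alpha_v}$ has good reduction.
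\end{enumerate}
Then there are points of $B^\circ(k)$ arbitrarily close to $\alpha_v$ for all $v\in S$, outside any given thin set.
\end{restatable}

The bound in \ref{ap:3} depends neither on $k$ nor on $\Sigma$. Thus, at finitely many such places where $\Sigma$ is unramified, any genus $2$ curves over the residue fields with level structure $\Sigma$ lift simultaneously to one curve over $k$ with level structure $\Sigma$. Lifting without level structure is studied in \cite{LS}.

We can also control some local invariants at all places at once. Poonen and Stoll \cite{PS} call a Jacobian \emph{odd} if the $2$-primary part of its Tate--Shafarevich group, modulo the maximal divisible subgroup, has order twice a square. A curve with a rational Weierstrass point never has an odd Jacobian. In Section~\ref{S:proof_odd} we prove the following.

\begin{restatable}{theorem}{thmodd}\label{T:odd}
Let $\Sigma$ be a $3$-level structure over a number field $k$ with a real place. Then the genus $2$ curves $C$ over $k$ for which $\Jac(C)[3]\simeq\Sigma$ and $\Jac(C)$ is odd are Zariski-dense in moduli.
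\end{restatable}

Our construction uses the surfaces $y^2=x^3+f(u,v)$. Elkies \cite{Elk} related their $E_8$ lattices to $3$-level structures on $y^2=f(u,v)$. For quintic $f$, this relation and the associated reflection group are also central in \cite{RT,CCR}. The period map we use is classical; see \cite{Mer}, and \cite{Rai} for its use in describing quotients of abelian varieties by reflection groups. Over $\CC$, the rational curves on $E^4/\mu_6$ in Theorem~\ref{T:structure}\ref{st:1} were considered by Mellit \cite{Mel}, who found experimentally that exactly one passes through a general point. Escaping from thin sets by means of group laws and two transverse fibrations is an idea of Corvaja and Zannier \cite{CZ}.

Theorem~\ref{T:approx} falls short of weak approximation outside a finite set of places, which Colliot-Th\'el\`ene conjectures for all unirational varieties. It does not cover curves with bad reduction and no rational Weierstrass point. Our method also produces no rational points on twists with $\Ob(B)\neq1$. We leave the following open.

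\begin{question}
Is every twist of the Burkhardt quartic with a smooth rational point unirational?
\end{question}

\section{Background}

\subsection{Moduli spaces and thin sets}\label{S:moduli}

We use only the modular description of $B^\circ$. It is a smooth fine moduli space of dimension $3$. The Weierstrass points of the universal curve form a finite \'etale cover $\pi\colon W\to B^\circ$ of degree $6$. The moduli space of principally polarized abelian surfaces with symplectic level $6$ structure is geometrically irreducible \cite[IV.5.10]{FC}. Hence $B^\circ$ is geometrically irreducible and $\pi$ has geometric monodromy group $\Sp_4(\FF_2)=S_6$.

A set of rational points on a variety is \emph{thin} if it is covered by a proper closed subset and the images of the rational points of finitely many irreducible, separable, generically finite covers of degree at least $2$. Over a Hilbertian field, the rational points of a rational variety are not thin. If $Z$ is smooth and rational over a number field and $S$ is a finite set of places, then the complement of a thin set in $Z(k)$ is dense in $\prod_{v\in S}Z(k_v)$; see \cite[\S3.5]{Ser}. The preimage of a thin set under a dominant map with geometrically integral generic fibre is thin, because a regular field extension is linearly disjoint from every finite one.

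\subsection{The Eisenstein lattice}\label{S:lattice}

Let $\sO=\ZZ[\omega]$ with $\omega^2+\omega+1=0$, and put $\theta=\omega-\omega^2$. We fix a primitive cube root of unity $\zeta\in\ksep$. We need the following standard facts, for which see \cite{Elk,RT}.

Up to isomorphism, the root lattice $\Lambda$ of type $E_8$ has a unique $\sO$-module structure in which $\omega$ is an isometry. The rule $\langle x,y\rangle=(\theta x,y)\bmod3$ defines a perfect alternating form on $\Lambda/\theta\Lambda\simeq\FF_3^4$. Every non-zero class of $\Lambda/\theta\Lambda$ contains exactly three of the $240$ roots. The group $U$ of $\sO$-linear isometries is $\langle\omega\rangle\times\Sp_4(\FF_3)$, and reduction modulo $\theta$ is the second projection.

Let $U^+$ be the group of linear or antilinear isometries. It contains $U$ with index $2$, and the antilinear elements negate $\langle\,,\rangle$. The quotient $U^+/\Sp_4(\FF_3)$ is $S_3$. The preimage of a subgroup of order $2$ maps isomorphically onto $\GSp_4(\FF_3)$, and we fix the resulting splitting
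\begin{equation}\label{E:split}
\GSp_4(\FF_3)\to U^+.
\end{equation}

\subsection{Del Pezzo surfaces of degree one and their periods}\label{S:periods}

We refer to \cite[Chapter~8]{Dol} for generalities. A del Pezzo surface $X$ of degree $1$ has a model
\[y^2=x^3+a(u,v)x+f(u,v)\quad\text{in }\PP(1,1,2,3).\]
The isomorphisms between two such models correspond bijectively to the $\gamma\in\GL_2$ that carry one pair $(a,f)$ to the other, acting by $(t,x,y)\mapsto(\gamma t,x,y)$ with $t=(u,v)$. The anticanonical curves are integral, of arithmetic genus $1$, and form a pencil with one base point.

The roots in $K_X^\perp\subset\Pic X$ are the classes $\ell+K_X$, where $\ell$ is an exceptional curve. Such a curve misses the base point, since otherwise it would be a component of an anticanonical curve. So $\ell$ maps isomorphically onto the $(u:v)$-line.

Let $\Ebar_d$ be the plane cubic $y^2=x^3+d$ with origin $O$, where we allow $d=0$. Its smooth locus $E_d=\Pic^0(\Ebar_d)$ is an $\sO$-module via $\omega(x,y)=(\zeta x,y)$. A \emph{marked surface} is a triple $(X,\phi,e)$ consisting of a del Pezzo surface $X$ of degree $1$, an isometry $\phi$ from $\Lambda$ to $K_X^\perp$ with the negated intersection form, and an embedding $e\colon\Ebar_d\to X$ as an anticanonical curve that sends $O$ to the base point. In a model as above we have
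\[e=e_t\colon(x,y)\mapsto(t,x,y)\]
for a unique vector $t\neq0$, which satisfies $a(t)=0$ and $f(t)=d$. The \emph{period} of the triple is the homomorphism $P=e^*\circ\phi\colon\Lambda\to E_d$. We include a proof of the following classical Torelli theorem, because we will need the construction.

\begin{prop}\label{P:torelli}
Over a separably closed field, taking periods gives a bijection from isomorphism classes of marked surfaces to group homomorphisms $\Lambda\to E_d$ with no root in the kernel.
\end{prop}
\begin{proof}
The root $\ell+K_X$ restricts to $(\ell\cap\Ebar_d)-O$, which is non-zero.

Identify the orthogonal sum $\ZZ\kappa\oplus\Lambda(-1)$, where $\kappa^2=1$, with the standard lattice with basis $h,\ell_1,\ldots,\ell_8$, in such a way that $\kappa=3h-\sum\ell_i$. A marking identifies this lattice with $\Pic X$, with $\kappa=-K_X$. It thus presents $X$ as the blow-up of $\PP^2$ in eight points $p_i$. The restriction map $\chi\colon\Pic X\to\Pic\Ebar_d$ is determined by $P$ and $\chi(\kappa)=O$. The plane is recovered from the embedding of $\Ebar_d$ by $|\chi(h)|$, and $p_i$ is the unique smooth point of class $\chi(\ell_i)$. Hence $P$ determines the triple.

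Conversely, given $P$, define $\chi$, the plane embedding and the points $p_i$ by these rules. The points are distinct because the $\ell_i-\ell_j$ are roots. On their blow-up $X$, the strict transform of $\Ebar_d$ is an integral anticanonical curve of self-intersection $1$. An irreducible curve of anticanonical degree $0$ would be disjoint from it. By the Hodge index theorem and adjunction its class would be a root, and this root would lie in $\ker P$. So $-K_X$ is ample, and we obtain a marked surface with period $P$.
\end{proof}

\subsection{Three-level structure from a sextic}

For a binary sextic form $f$ with non-zero discriminant, consider
\[X_f\colon y^2=x^3+f(u,v),\qquad C_f\colon y^2=f(u,v).\]
The automorphism $\omega\colon x\mapsto\zeta x$ of $X_f$ is given by the scalar $\zeta\in\GL_2$. It fixes the curve $C_f=\{x=0\}$ pointwise. The quotient $\PP(1,1,3)$ has Picard rank $1$, so $\omega$ has no non-zero invariants on $\Lambda_f=K_{X_f}^\perp$. This makes $\Lambda_f$ an $\sO$-module as in Section~\ref{S:lattice}. The next lemma is known; compare \cite{Elk,RT}.

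\begin{lemma}\label{L:torsion}
Restriction to $C_f$ induces an isomorphism $\Lambda_f/\theta\Lambda_f\to\Jac(C_f)[3]$. There is a universal sign $\epsilon$ such that the Weil pairing corresponds to $\zeta^{\epsilon\langle x,y\rangle}$.
\end{lemma}
\begin{proof}
Restriction is $\omega$-invariant, so it kills $(1-\omega)\Lambda_f=\theta\Lambda_f$. A root $\ell+K_{X_f}$ restricts to $(\ell\cap C_f)-K_{C_f}$. The degree-$2$ scheme $\ell\cap C_f$ embeds in the $(u:v)$-line, so it is not a canonical divisor. Every non-zero class contains a root, so the map is injective. Both groups have order $81$.

Both pairings are locally constant over the connected scheme of separable sextics over $\ZZ[\zeta,1/30]$. Over $\CC$ the monodromy group is $\Sp_4(\FF_3)$, which preserves only one non-zero alternating form up to sign.
\end{proof}

\section{Lattice-theoretic description of the Burkhardt quartic}\label{S:description}

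We fix a $3$-level structure $\Sigma$ over $k$ and identify it with $\Lambda/\theta\Lambda$, with pairing $\zeta^{\epsilon\langle x,y\rangle}$. We let $\Gal(\ksep/k)$ act on $\Lambda$ through \eqref{E:split}. An element acts $\sO$-linearly if it fixes $\zeta$, and antilinearly otherwise.

\subsection{A family of algebraic groups}

The groups $E_d$ form a smooth group scheme $\sE$ over the $d$-line. We put
\[\sA=\Hom_\sO(\Lambda,\sE)\to\AA^1.\]
This is a form over $k$ of the fourth fibre power of $\sE$, with $\sigma\in\Gal(\ksep/k)$ acting by $P\mapsto\sigma P\sigma^{-1}$. Each root $r$ defines a \emph{mirror} $\{P:P(r)=0\}$. Unit multiples of $r$ define the same mirror, so there are $40$ mirrors. We write $Y\subset\sA$ for their complement.

The group $\Gm$ acts on $\sE$, and hence on $\sA$, by $(x,y,d)\mapsto(\lambda^2x,\lambda^3y,\lambda^6d)$. Let $A_d$ and $A_d^\circ$ be the fibres of $\sA$ and $Y$ over $d$, and put $A=A_1$. Then $A$ is an abelian fourfold with an action of $\mu_6$, and the $A_d$ with $d\neq0$ are its sextic twists. The mirrors in $A$ are abelian threefolds, because roots are primitive.

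The function $x/y$ identifies $E_0$ with the additive group. Hence $A_0$ is a $4$-dimensional vector space over $k$, on which $\lambda\in\Gm$ acts as the scalar $\lambda^{-1}$.

\subsection{The period isomorphism}

Let $\sF$ be the variety of pairs $(f,\phi)$, where $f$ is a separable sextic and $\phi\colon\Lambda\to\Lambda_f$ is an $\sO$-linear isometry. It is finite \'etale over the space of separable sextics. Lemma~\ref{L:torsion} gives a morphism $\sF\to B^\circ$.

This morphism is a $\GL_2$-torsor. Indeed, \'etale locally every genus $2$ curve is some $C_f$, and the isomorphisms between such curves are given by elements of $\GL_2/\mu_3$. Each level structure on $C_f$ lifts to three isometries $\phi$, and $\mu_3\subset\GL_2$ permutes these simply transitively.

Let $\sV=(\sF\times\AA^2)/\GL_2$ be the associated rank $2$ vector bundle on $B^\circ$, and let $\sV^*$ be the complement of its zero section. A point $(f,\phi,t)$ of $\sV^*$ gives a marked surface $(X_f,\phi,e_t)$ with $d=f(t)$. Its period is $\sO$-linear, since $e_t$ commutes with $\omega$. Restricting line bundles in families, we obtain a $\Gm$-equivariant morphism $\sV^*\to Y$.

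\begin{prop}\label{P:period}
The period morphism $\sV^*\to Y$ is an isomorphism.
\end{prop}
\begin{proof}
We first show that it is bijective on points over any separably closed field. Injectivity follows from Proposition~\ref{P:torelli}, since an isomorphism of marked surfaces is given by an element of $\GL_2$.

Let $P\in A_d^\circ$ and let $(X,\phi,e_t)$ be the marked surface with period $P$, where $X$ has equation $y^2=x^3+ax+f$. Because $P$ is $\sO$-linear, the triples $(X,\phi,e_t\circ\omega^{-1})$ and $(X,\phi\circ\omega,e_t)$ have the same period. Hence $X$ has an automorphism $\gamma\in\GL_2$ with
\[\gamma_*\circ\phi=\phi\circ\omega\quad\text{and}\quad\gamma\circ e_t=e_t\circ\omega=e_{\zeta t}.\]
The second equation says that $\gamma t=\zeta t$. The automorphism $\gamma^3$ acts trivially on $\Pic X$, so $\gamma^3=1$.

The trace of $\omega$ on $\Lambda$ is $-4$. By the Lefschetz formula, the fixed locus of $\gamma$, which is smooth, has Euler characteristic $3-4=-1$. If $\gamma$ were not scalar, this locus would lie in two anticanonical curves. It would then consist of points and curves of genus $1$, and have non-negative Euler characteristic. So $\gamma=\zeta$. Now $a=a\circ\gamma=\zeta^4a$ gives $a=0$. Thus $X=X_f$ and $\phi$ is $\sO$-linear, which proves surjectivity.

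Applying this to the separable closure of $k(Y)$ shows that the morphism is birational. Both varieties are smooth, so Zariski's main theorem completes the proof.
\end{proof}

We identify $Y$ with $\sV^*$ and write $p\colon Y\to B^\circ$ for the projection.

\begin{remark}\label{R:maschke}
The locus $d=0$ in $\PP(\sV)=Y/\Gm$ is given by $f(t)=0$, so it is $W$. Thus $W=A_0^\circ/\Gm$ is the complement of $40$ planes in $\PP(A_0)=\PP^3$. This recovers Maschke's parametrization.
\end{remark}

\begin{remark}\label{R:integral}
Suppose that $k$ has a discrete valuation ring $R$ in which $30$ is a unit and at which $\Sigma$ is unramified. Then $\Lambda$ is unramified too, and all the constructions above make sense over $R$. The period morphism is a morphism of smooth $R$-schemes and an isomorphism on both fibres. Hence it is an isomorphism over $R$.
\end{remark}

\subsection{Proof of Theorem~\ref{T:structure}}\label{S:proof_structure}

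\thmstructure*

\begin{proof}
\begin{description}
\item[Part \ref{st:1}] The locus $d\neq0$ in $\PP(\sV)=Y/\Gm$ is $A^\circ/\mu_6$.
\item[Part \ref{st:2}] By Hilbert 90, a point $\alpha\in B^\circ(k)$ lifts to some $(f,\phi)\in\sF(k)$. By Proposition~\ref{P:period}, the fibre of $A_d^\circ$ over $\alpha$ is $\{t\in\AA^2:f(t)=d\}$. Since $\PP^1(k)$ has more than six points, there is a $t\in k^2$ with $f(t)\neq0$. So $\alpha\in p(A_d^\circ(k))$ for $d=f(t)$.\qedhere
\end{description}
\end{proof}

\section{Rational points from the group law}

\subsection{The doubling correspondence}

Multiplication by $2$ on $\sA$ is \'etale, surjective and $\Gm$-equivariant. It preserves each mirror, so $Y'=[2]^{-1}(Y)$ is contained in $Y$. We get two smooth morphisms
\[p\colon Y'\to B^\circ\quad\text{and}\quad q=p\circ[2]\colon Y'\to B^\circ.\]
Starting with $Z_0=W$ and $\Phi_0=\pi$, we define smooth surjective morphisms $\Phi_r\colon Z_r\to B^\circ$ by
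\[Z_{r+1}=\{(z,P)\in Z_r\times Y':\Phi_r(z)=p(P)\},\qquad\Phi_{r+1}(z,P)=q(P).\]
Each $Z_{r+1}$ is open in a vector bundle over $Z_r$. By Remark~\ref{R:maschke}, all the $Z_r$ are smooth and $k$-rational.

\begin{prop}\label{P:fibres}
Every fibre of $q$, and every fibre of $\Phi_r$ for $r\geq1$, is geometrically irreducible.
\end{prop}
\begin{proof}
We may take $k$ algebraically closed. Let $\alpha\in B^\circ$ be represented by $(f,\phi)$. The fibres of $q$ and $\Phi_1$ over $\alpha$ are \'etale over $p^{-1}(\alpha)=\AA^2\setminus\{0\}$, equivariantly for $\Gm$. So it suffices to show that their parts over the curve $f(t)=1$ are connected. The closure of this curve is the smooth plane sextic $D\colon w^6=f(u,v)$. The period map extends to a $\mu_6$-equivariant morphism $j\colon D\to A$.

\emph{The fibres of $q$.} For $\lambda\in\Lambda$, let $j_\lambda\colon D\to E$ be $j$ followed by evaluation at $\lambda$. The $\mu_6$-equivariant maps $D\to E$ are the rational points of the generic member of the anticanonical pencil of $X_f$. All members of the pencil are integral, so restriction identifies $\Lambda_f$ with this Mordell--Weil group. Thus $\lambda\mapsto j_\lambda$ is an isomorphism from $\Lambda$ to the group of equivariant maps $D\to E$.

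Suppose that the pullback of $[2]\colon A\to A$ along $j$ is disconnected. Then its monodromy group is a proper subgroup of $A[2]$, and by equivariance it is a subspace over $\sO/2\sO=\FF_4$. It is therefore killed by evaluation at some $\lambda\notin2\Lambda$. This means that $j_\lambda=2j'$ for a morphism $j'\colon D\to E$.

Choose a point $\infty\in D$ with $w=0$. It is fixed by $\mu_6$, so $j_\lambda(\infty)=0$. After translating $j'$ by a $2$-torsion point, we have $j'(\infty)=0$. For $\eta\in\mu_6$, the map $j'\circ\eta-\eta\circ j'$ takes values in $E[2]$ and vanishes at $\infty$, so it is zero. Hence $j'$ is equivariant and $\lambda\in2\Lambda$, a contradiction.

\emph{The fibres of $\Phi_1$.} Let $\widetilde A\to A^\circ$ be the pullback of $W$ along $p$. The map $p\colon A^\circ\to B^\circ$ is smooth and surjective with connected fibres, so this cover has monodromy group $S_6$. Put $A'=[2]^{-1}(A^\circ)$ and let $\widetilde A'$ be the part of $\widetilde A$ over $A'$. We must show that the composition
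\[\widetilde A'\longrightarrow A'\xrightarrow{[2]}A^\circ\xrightarrow{\ p\ }B^\circ\]
has connected fibres.

The cover $\widetilde A'\to A^\circ$ is finite \'etale. Its monodromy group lies in the wreath product $S_6\wr A[2]$, so its order is prime to the characteristic. The family $A^\circ\to B^\circ$ is the complement of an \'etale divisor in a smooth proper family of curves. By the specialization theory of tame covers \cite[XIII, \S2]{SGA1}, the connected components of the fibres of $\widetilde A'\to B^\circ$ are parametrized by a finite \'etale cover $N\to B^\circ$.

We obtain a factorization $\widetilde A'\to q^*N\to A'$. The first map is surjective, because the fibres of $q\colon A'\to B^\circ$ are connected. Since $S_6$ acts primitively on six points, $N$ has degree $1$ or $6$.

Suppose that the degree is $6$. Then $\widetilde A'=[2]^*p^*N$, so the cover $\widetilde A'\to A'$ is isomorphic to each of its translates by $A[2]$. Its branch divisor in $A$ is therefore invariant under $A[2]$. That divisor is a union of mirrors, because $\widetilde A$ is \'etale over $A^\circ$. But the translate of a mirror by a $2$-torsion point outside it misses the origin, so it is not a mirror. Hence the branch divisor is empty. By purity, $\widetilde A$ extends to an \'etale cover of $A$ with monodromy group $S_6$. This is impossible, since the fundamental group of $A$ is abelian. So $N=B^\circ$.

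\emph{The fibres of $\Phi_{r+1}$ for $r\geq1$.} This map is a base change of $\Phi_r$ followed by $q$. By induction, both are smooth and surjective with geometrically irreducible fibres. The same then holds for their composition.
\end{proof}

\subsection{Proof of Theorem~\ref{T:hilbert}}\label{S:proof_hilbert}

\thmhilbert*

\begin{proof}
\begin{description}
\item[Part \ref{h:1}] Take $\Phi_1\colon Z_1\to B^\circ$ and apply Proposition~\ref{P:fibres}.
\item[Part \ref{h:2}] If $B^\circ(k)$ were thin, then its preimage $Z_1(k)$ would be thin, whereas $Z_1$ is rational. The cover $\pi$ has monodromy group $S_6$. So the points $\alpha$ for which the Weierstrass points of $C_\alpha$ have a smaller Galois group form a thin set, and the remaining points are Zariski-dense.\qedhere
\end{description}
\end{proof}

\subsection{Proof of Theorem~\ref{T:approx}}\label{S:proof_approx}

For a place $v$ of $k$, we put $\Omega_r=\Phi_r(Z_r(k_v))$. These sets are open in $B^\circ(k_v)$. The set $\Omega_0$ consists of the curves with a rational Weierstrass point, and
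\begin{equation}\label{E:omega}
\Omega_{r+1}=\{p(2P):P\in Y'(k_v),\ p(P)\in\Omega_r\}.
\end{equation}

\begin{lemma}\label{L:increasing}
We have $\Omega_r\subset\Omega_{r+1}$ for all $r\geq0$.
\end{lemma}
\begin{proof}
If $\alpha\in\Omega_0$, then $\alpha=p(P)$ for some $P\in A_0^\circ(k_v)$. On $A_0$, multiplication by $2$ is given by an element of $\Gm$. So $P\in Y'$ and $p(2P)=\alpha$. Hence $\Omega_0\subset\Omega_1$, and the general case follows from \eqref{E:omega} by induction.
\end{proof}

\begin{lemma}\label{L:real}
Let $k_v=\RR$ and $\alpha\in B^\circ(\RR)$. There are $r\geq0$ and $P\in Y(\RR)$ such that $p(P)\in\Omega_0$, the point $2^rP$ lies in $Y$, and $p(2^rP)=\alpha$. In particular, $\alpha\in\Omega_r$.
\end{lemma}
\begin{proof}
Write $\alpha=p(Q)$ with $Q\in A_d^\circ(\RR)$ and $d\neq0$. Every $x\in A_d(\RR)$ is the sum of $-\omega x$ and its complex conjugate $-\omega^2x$. So the trace map $A_d(\CC)\to A_d(\RR)$ is surjective, and $A_d(\RR)$ is a connected compact torus.

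The set $V=\{P\in A_d^\circ(\RR):p(P)\in\Omega_0\}$ is open. It is non-empty, because $W(\RR)\neq\emptyset$ and a real sextic form with a simple real root represents every real number. Hence $2^rV=A_d(\RR)$ for large $r$, and we can choose $P\in V$ with $2^rP=Q$. The points $2^iP$ with $i<r$ lie in $Y'$, so \eqref{E:omega} gives $p(2^iP)\in\Omega_i$ for all $i\leq r$.
\end{proof}

\begin{lemma}\label{L:finite}
Suppose that $v\nmid30$ is a finite place with $\#\FF_v>4\cdot10^7$. If $\alpha\in B^\circ(k_v)$ and $C_\alpha$ has good reduction, then $\alpha\in\Omega_1$.
\end{lemma}
\begin{proof}
The hypothesis implies that $\Sigma$ is unramified at $v$ and that $\alpha$ is an integral point of $B^\circ$. By Remark~\ref{R:integral}, the morphism $\Phi_1$ is defined and smooth over the valuation ring. By Hensel's lemma, it suffices to find an $\FF_v$-point on its fibre over the reduction of $\alpha$.

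Let $(f,\phi)$ represent this reduction. The part $d\neq0$ of the fibre is a $\Gm$-equivariant finite \'etale cover of $\{t\in\AA^2:f(t)\neq0\}$, of degree $6\cdot2^8=1536$. It is therefore the pullback of a finite \'etale cover $T$ of $\PP^1\setminus\{f=0\}$. By Proposition~\ref{P:fibres} and its proof, $T$ is geometrically connected and tame.

If $T$ has genus $g$ and $s$ geometric points at infinity, then $2g-2+s=4\cdot1536$. With $m=\#\FF_v$, the Weil bound gives
\[\#T(\FF_v)\geq m+1-2g\sqrt m-s\geq m+1-6146\sqrt m.\]
This is positive, since $6146^2<4\cdot10^7$. A point of $T(\FF_v)$ lifts to the fibre.
\end{proof}

\thmapprox*

\begin{proof}
In case~\ref{ap:1}, and at complex places, we have $\alpha_v\in\Omega_0$. Lemmas~\ref{L:real} and~\ref{L:finite} treat the other cases. By Lemma~\ref{L:increasing} there is a single $r\geq1$ such that every $\alpha_v$ lifts to some $z_v\in Z_r(k_v)$. By Proposition~\ref{P:fibres}, the preimage of the given thin set is thin in $Z_r(k)$. As $Z_r$ is smooth and rational, we can approximate the $z_v$ by a point $z\in Z_r(k)$ outside this preimage. The point $\Phi_r(z)$ has the required properties.
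\end{proof}

\subsection{Proof of Theorem~\ref{T:odd}}\label{S:proof_odd}

A genus $2$ curve is \emph{deficient} at $v$ if it has no $k_v$-rational divisor of degree $1$. By \cite[Corollary~12]{PS}, its Jacobian is odd if and only if the number of deficient places is odd. The next lemma lets us exclude deficiency at all but finitely many prescribed places.

\begin{lemma}\label{L:deficient}
Let $v\nmid30$ be a finite place at which $\Sigma$ is unramified. Let $P\in Y(k_v)$ be an integral point of $\sA$ whose reduction lies on at most one mirror. Then $C_{p(P)}$ is not deficient at $v$.
\end{lemma}
\begin{proof}
Let $R$ be the valuation ring of the maximal unramified extension of $k_v$. We carry out the construction of Proposition~\ref{P:torelli} over $R$, blowing up the sections $p_i$ one after another on the strict transform of $\Ebar_d$. This gives a smooth projective surface over $R$. Its special fibre is a weak del Pezzo surface of degree $1$, whose $(-2)$-curves are roots in the kernel of the reduction of $P$. The roots in this kernel are the six unit multiples of a single root, or there are none. So there are at most two $(-2)$-curves.

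The anticanonical model has an equation $y^2=x^3+ax+f$ over $R$. Its formation commutes with reduction, because the non-negative multiples of $-K$ have no higher cohomology on the fibres. The special fibre therefore has only Du Val singularities, of total rank at most $2$. The proof of Proposition~\ref{P:period}, applied to the generic fibre, shows that $a=0$ and that $C_{p(P)}$ is $C_f$.

A root of the reduction of $f$ of multiplicity $2,3,4,5$ gives a singularity of type $A_2,D_4,E_6,E_8$ respectively. Any worse degeneration is not Du Val. So the reduction of $f$ has at most one double root and no other multiple roots. Hence $y^2=f$ is a stable curve over $R$ with geometrically integral special fibre.

The stable model descends along unramified extensions. By the Weil bound, its special fibre over $\FF_v$ has smooth closed points of every sufficiently large degree. These lift by Hensel's lemma, so $C_{p(P)}$ has a $k_v$-rational divisor of degree $1$.
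\end{proof}

\thmodd*

\begin{proof}
Let $v_0$ be a real place, and let $\Omega\subset B^\circ(k_{v_0})$ be the open set of curves without real points. These curves are deficient. All $3$-level structures over $\RR$ are isomorphic, since the eigenspaces of complex conjugation are complementary isotropic planes. So the curve $y^2=-u^6-v^6$ shows that $\Omega$ is non-empty. Let $\Omega'\subset\Omega$ be any non-empty open subset. It suffices to find a $k$-point in $\Omega'$ whose curve is deficient only at $v_0$.

By Lemma~\ref{L:real}, there is an $n=2^r$ for which the open set
\[V=\{P\in Y(k_{v_0}):p(P)\in\Omega_0,\ nP\in Y,\ p(nP)\in\Omega'\}\]
is non-empty. Let $\sZ\subset\sA$ be the closed set of points $P$ for which $nP$ lies on at least two mirrors. It is $\Gm$-invariant and does not meet $A_0^\circ$. Hence $p(\sZ\cap Y)=p(\sZ\cap A^\circ)$, which has dimension at most $2$.

Since $W$ is rational, we can choose $\alpha_0\in\pi(W(k))$ in the open set $p(V)$ and outside $p(\sZ\cap Y)$. Represent $\alpha_0$ by $(f,\phi)$, and let $t\mapsto P(t)$ be the period map from $\AA^2\setminus\{0\}$ to $Y$. Its image avoids $\sZ$. The formula
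\[\alpha(t)=p\bigl(nP(t)\bigr)\]
defines a morphism to $B^\circ$ from an open part of $\PP^1$. This open part contains the $k$-rational root $t_0$ of $f$, and $\alpha(t_0)=\alpha_0$, as in Lemma~\ref{L:increasing}. By the choice of $\alpha_0$, we have $\alpha(t)\in\Omega'$ for all $t$ in some non-empty open subset of $\PP^1(k_{v_0})$.

Choose a finite set $S$ of places that contains the archimedean places, those dividing $30$, and those where $\Sigma$ ramifies. After enlarging $S$, the morphism $P\colon\AA^2\setminus\{0\}\to\sA$ extends over the $S$-integers and still avoids $\sZ$.

By weak approximation on $\PP^1$, choose $t\in\PP^1(k)$ such that $\alpha(t)\in\Omega'$ and $t$ is close to $t_0$ at every place of $S$ other than $v_0$. Put $C=C_{\alpha(t)}$. It is deficient at $v_0$. At the other places of $S$ it has a rational Weierstrass point, so it is not deficient. At a place $v\notin S$, represent $t$ by a vector that is primitive at $v$. Then Lemma~\ref{L:deficient} applies to $nP(t)$, so $C$ is not deficient at $v$. Thus $C$ has exactly one deficient place and $\Jac(C)$ is odd.
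\end{proof}

\section{Computational considerations}

Both directions of the period isomorphism are explicit. The exceptional curves on $X_f$ are given by $x=H(u,v)$, $y=G(u,v)$, where $H,G$ are forms of degrees $2,3$ with $G^2=H^3+f$. The period at $t$ sends the corresponding root to the point $(H(t),G(t))$ on $E_{f(t)}$. Conversely, the proof of Proposition~\ref{P:torelli} turns a period into eight points in the plane. The anticanonical model of their blow-up, and hence the sextic, can then be found by linear algebra.

Proposition~\ref{P:period} holds for any lift of the Galois action from $\Sigma$ to $\Lambda$. So if $\Sigma$ is given as $\Jac(C_{f_0})[3]$, one can take $\Lambda=\Lambda_{f_0}$ and avoid computing the splitting \eqref{E:split}.

For $d=1$ we can move $t$ to $(1,0)$ and normalize the sextic to
\[f=u^6+b_2u^4v^2+b_3u^3v^3+b_4u^2v^4+b_5uv^5+b_6v^6.\]
Then $A^\circ(k)$ is the set of pairs $(f,\phi)$ of this form over $k$, up to scaling $v$. Over a number field, these marked monic sextics are therefore the elements of the finitely generated group $A(k)$ that lie off the mirrors.

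Finally, doubling commutes with $U$, so it descends to a rational self-map of the weighted projective space $\PP(2,3,4,5,6)$ with coordinates $b_2,\ldots,b_6$. This map does not depend on $\Sigma$. We have not computed its coefficients.

\end{document}
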